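# A short proof of the Olshanski–Vershik theorem on limits of orbital measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski and Vershik determined when the uniform measures on conjugacy classes of growing Hermitian matrices converge. They showed that the limits are exactly the ergodic unitarily invariant measures on infinite Hermitian matrices. We give a short proof that uses only textbook probability and analysis. The $k\times k$ corner $X$ of a randomly rotated matrix is coupled to a Gaussian quadratic form $Y$ by an exact identity $Y=SXS$. The matrix $S$ does not involve the spectrum and tends to the identity, and the characteristic function of $Y$ is already the Olshanski–Vershik product.

## 1. The theorems

Let $H_n$ be the space of $n\times n$ complex Hermitian matrices. Let $H$ be the space of all infinite Hermitian matrices, with the product topology. We embed $H_n$ in $H$ by padding with zeros, and write $B^{[k]}$ for the upper left $k\times k$ corner of $B$.

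Since $H\cong\mathbb R^\infty$, weak convergence of probability measures on $H$ is equivalent to convergence in law of every corner. A probability measure $M$ on $H$ is determined by its characteristic function
$$\widehat M(A)=\int e^{i\operatorname{tr}(AB)}\,M(dB),\qquad A\in\bigcup_k H_k .$$

The group $U(\infty)=\bigcup_nU(n)$ acts on $H$ by conjugation. An invariant probability measure is *ergodic* if every Borel set that is invariant modulo null sets has measure $0$ or $1$. The *orbital measure* of $B\in H_n$ is the law of $U^*BU$, where $U$ is Haar distributed in $U(n)$.

**Parameters.** Let $\Omega$ be the set of triples $\omega=(\gamma,\delta,x)$, where $\gamma,\delta\in\mathbb R$ and $x=(x_j)_{j\in\mathbb Z\setminus\{0\}}$ satisfies
$$x_1\ge x_2\ge\dots\ge0,\qquad x_{-1}\le x_{-2}\le\dots\le 0,\qquad \sum_jx_j^2\le\delta .$$
Convergence in $\Omega$ is coordinatewise. By monotonicity,
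$$|x_j|\le\sqrt{\delta/|j|}.\tag{1}$$
By Fatou's lemma, $\Omega$ is closed under coordinatewise limits. Hence, by a diagonal argument, every sequence in $\Omega$ with bounded $\gamma$ and $\delta$ has a convergent subsequence.

Put $\gamma_2=\delta-\sum_jx_j^2\ge0$ and
$$F_\omega(a)=e^{i\gamma a-\gamma_2a^2/2}\prod_j\frac{e^{-ix_ja}}{1-ix_ja}\quad(a\in\mathbb R),\qquad f_\omega(A)=\prod_{l=1}^kF_\omega(a_l),\tag{2}$$
where $a_1,\dots,a_k$ are the eigenvalues of $A\in H_k$.

A matrix $B\in H_n$ defines the point
$$\omega(B)=\Big(\tfrac1n\operatorname{tr}B,\ \tfrac1{n^2}\operatorname{tr}B^2,\ x\Big)\in\Omega,$$
where $x$ lists the positive and the negative eigenvalues of $B/n$, padded with zeros. At this point $\gamma=\sum x_j$ and $\delta=\sum x_j^2$, so the exponentials in (2) cancel:
$$F_{\omega(B)}(a)=\prod_j(1-ix_ja)^{-1}.\tag{3}$$

**Theorem 1** (the Main Theorem of [OV]). *Let $B_n\in H_n$, where $n\to\infty$ through any infinite set of positive integers. Let $M_n$ be the orbital measure of $B_n$. The following are equivalent.*

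*(a) $\omega(B_n)$ converges to some $\omega\in\Omega$.*

*(b) $M_n$ converges weakly to a probability measure $M$ on $H$.*

*(c) The $(1,1)$ entry under $M_n$ converges in law.*

*In this case $\widehat M=f_\omega$, and $M$ is invariant and ergodic.*

In the notation of [OV], $x_j=x'_j$ and $x_{-j}=x''_j$ for $j\geq1$, while $\gamma=\gamma_1$ and $\delta=\tilde\gamma_2$. Thus (a) is exactly their set of conditions (4.4)–(4.6), and Theorem 1 contains both parts of their Theorem 4.1.

**Theorem 2** (the Classification Theorem of [P, OV]). *For each $\omega\in\Omega$ there is a probability measure $M_\omega$ on $H$ with $\widehat M_\omega=f_\omega$. The map $\omega\mapsto M_\omega$ is a bijection from $\Omega$ onto the set of ergodic invariant probability measures.*

## 2. Earlier proofs, and what is new

Pickrell [P] deduced Theorem 2 from Schoenberg's classification of totally positive functions [S]. Kallenberg [Ka] obtained related representations for real rotatable arrays. For Theorem 1, I know of two complete methods of proof.

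- **Series expansions.** Olshanski and Vershik [OV] expand $\widehat M_n$ in Schur polynomials, using the characters of $U(n)$ and the hook formulas. They estimate the Taylor coefficients and pass from one variable to several by the Jacobi–Trudi identity. Necessity comes from a rescaling argument, and ergodicity from a quoted multiplicativity theorem. Brennecken and Rösler [BR] carry out this method for all $\beta>0$, with Jack polynomials.
- **Interlacing arrays.** Assiotis and Najnudel [AN] give a probabilistic proof, also for all $\beta$. They write one diagonal entry as a Dirichlet average of the eigenvalues. To reach joint laws they use the Dixon–Anderson Markov chain of interlacing spectra, multivariate Bessel functions and the Dunkl transform.

Gaussian approximation of Haar matrices has given partial results. It yields (a)$\Rightarrow$(b) when the rank of $B_n$ is bounded [OV, Remark 4.4]. Bouali [B] obtained that implication under the condition $\gamma_2=0$ (see the remarks after Theorem 3.6 in [BR]). Qiu [Q] used Gaussian approximation to classify ergodic measures on $\infty\times m$ matrices with $m$ fixed. He announced that his method should also simplify the Hermitian classification, but I know of no published account of this.

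**What is new** here is the proof. The theorems are known. Lemma 1 below replaces the orbital measure by a law whose characteristic function is *exactly* $f_{\omega(B_n)}$. It handles corners of every size at once. It assumes nothing about $B_n$, so it serves for necessity as well as sufficiency.

As a result, the orbital integral is never computed or expanded. The separate passage from one entry to several, which both earlier methods need even for $\beta=2$, disappears. No symmetric functions, representation theory or interlacing are used. Theorem 2 then follows without the multiplicativity theorem or a pointwise ergodic theorem. The proof covers real, complex and quaternionic matrices, but not the general $\beta$ of [AN, BR].

Several ingredients are classical. The polar decomposition of a Gaussian matrix is standard in multivariate statistics. For $k=1$, Lemma 1 is a probabilistic form of the transform used by Curry and Schoenberg [CS] (see [OV, §8]). A similar use of the law of large numbers appears in [Kh]. Lemma 2 is an elementary part of Laguerre–Pólya theory, and Lemma 3 is the Hewitt–Savage argument [HS]. Section 4 follows Vershik's ergodic method [V] and uses the Gaussian building blocks of [OV, §2].

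## 3. Proof of Theorem 1

Write $\omega_n=\omega(B_n)$.

**Lemma 1.** *Fix $k$. For $n\ge k$, let $X_n$ have the law of the $k\times k$ corner under $M_n$. Let $G$ be an $n\times k$ matrix of independent standard complex Gaussians, with $\mathbb E|G_{jl}|^2=1$, and put $Y_n=\frac1nG^*B_nG$. Then*
$$\mathbb E\,e^{i\operatorname{tr}(AY_n)}=f_{\omega_n}(A),\qquad A\in H_k.\tag{4}$$
*Moreover, $X_n$ converges in law if and only if $Y_n$ does, and the limits agree.*

*Proof.* The law of $G$ is invariant under $G\mapsto uGv$ for $u\in U(n)$ and $v\in U(k)$. So to prove (4) we may take $A=\operatorname{diag}(a_l)$ and $B_n=\operatorname{diag}(\lambda_j)$. Then
$$\operatorname{tr}(AY_n)=\sum_{l=1}^k\sum_{j=1}^n a_l\,\frac{\lambda_j}{n}\,|G_{jl}|^2.\tag{5}$$
The $|G_{jl}|^2$ are independent exponential variables with characteristic function $(1-it)^{-1}$. Together with (3), this gives (4).

The matrix $G^*G$ is almost surely invertible. Put
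$$V=G(G^*G)^{-1/2},\qquad S_n=(G^*G/n)^{1/2}.$$
Then $V^*V=I_k$, and replacing $G$ by $uG$ replaces $V$ by $uV$. So the law of $V$ is a $U(n)$-invariant probability measure on the set of orthonormal $k$-frames in $\mathbb C^n$. The compact group $U(n)$ acts transitively on this set, so there is only one such measure. Hence $V$ is distributed as the first $k$ columns of a Haar unitary matrix, and we may take $X_n=V^*B_nV$. Since $G/\sqrt n=VS_n$,
$$\boxed{\,Y_n=S_nX_nS_n,\qquad X_n=S_n^{-1}Y_nS_n^{-1}.\,}$$
By the law of large numbers, the $k\times k$ matrix $G^*G/n$ tends to $I_k$ in probability. Hence so do $S_n$ and $S_n^{-1}$. Slutsky's lemma, applied to each of the two identities, finishes the proof. ∎

**Lemma 2.** *$F_\omega(a)$ is jointly continuous in $(\omega,a)$, and the function $F_\omega$ determines $\omega$.*

*Proof.* For real $t$ let $r(t)=-\log(1-it)-it+t^2/2$, with the principal logarithm. Then $r(0)=0$ and $r'(t)=-it^2/(1-it)$, so $|r(t)|\le|t|^3$. By (2), $F_\omega=\exp L_\omega$, where
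$$L_\omega(a)=i\gamma a-\frac{\delta a^2}2+\sum_jr(ax_j).\tag{6}$$
By (1), $|r(ax_j)|\le|a|^3\delta^{3/2}|j|^{-3/2}$. So the series converges uniformly when $a$ and $\delta$ are bounded, which proves continuity.

Since $\sum x_j^2<\infty$, the Weierstrass product $\prod_j(1-ix_jz)e^{ix_jz}$ is entire. Thus $1/F_\omega$ extends to an entire function whose zeros, with multiplicity, are the points $-i/x_j$ with $x_j\neq0$. So $F_\omega$ determines $x$. By (2) it then determines $e^{i\gamma a-\gamma_2a^2/2}$, and hence $\gamma$, $\gamma_2$ and $\delta$. ∎

**Lemma 3.** *A probability measure $M$ on $H$ with $\widehat M=f_\omega$ is invariant and ergodic.*

*Proof.* $M$ is invariant because $f_\omega$ is. For $A,A'\in H_k$ we have $f_\omega(A\oplus A')=f_\omega(A)f_\omega(A')$. So the first two diagonal $k\times k$ blocks are independent under $M$.

Let $E$ be invariant modulo null sets, and let $\varepsilon>0$. Choose $k$ and an event $C$, depending only on the first $k\times k$ block, with $M(E\triangle C)<\varepsilon$. Let $C'$ be the image of $C$ under the permutation matrix that swaps the two blocks. By invariance, $M(E\triangle C')<\varepsilon$. By independence, $M(C\cap C')=M(C)^2$. Hence $|M(E)-M(C)^2|<2\varepsilon$. Letting $\varepsilon\to0$ gives $M(E)=M(E)^2$. ∎

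**Proof of Theorem 1.**

*(a)$\Rightarrow$(b), and the description of the limit.* Fix $k$. By (4) and Lemma 2, the characteristic functions of $Y_n$ converge pointwise on $H_k$ to $f_\omega$, which is continuous. By Lévy's continuity theorem, $Y_n$ converges to a law with characteristic function $f_\omega$. By Lemma 1, so does $X_n$.

These limit laws are consistent in $k$. By Kolmogorov's extension theorem they define a probability measure $M$ on $H$. Then $M_n\to M$ weakly and $\widehat M=f_\omega$. By Lemma 3, $M$ is invariant and ergodic.

*(b)$\Rightarrow$(c)* is immediate.

*(c)$\Rightarrow$(a).* Write $\omega_n=(\gamma(n),\delta(n),x(n))$ and apply Lemma 1 with $k=1$. The real random variables $Y_n$ converge in law, so $F_{\omega_n}$ converges pointwise to a characteristic function $\varphi$. Choose $a\ne0$ with $\varphi(a)\ne0$. By (3),
$$1+a^2\delta(n)\le\prod_j\big(1+a^2x_j(n)^2\big)=|F_{\omega_n}(a)|^{-2}\longrightarrow|\varphi(a)|^{-2},$$
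so $\delta(n)$ is bounded.

By (5), $Y_n$ has mean $\gamma(n)$ and variance $\delta(n)$. So $Y_n-\gamma(n)$ is tight, by Chebyshev's inequality. Since $Y_n$ is also tight, $\gamma(n)$ is bounded.

Thus every subsequence of $(\omega_n)$ has a further subsequence that converges in $\Omega$. By Lemma 2, any such limit $\omega$ satisfies $F_\omega=\varphi$, and only one point of $\Omega$ can do so. Hence $\omega_n$ converges. ∎

## 4. Proof of Theorem 2

*Every $\omega$ occurs.* Take an infinite matrix $Z$ and infinite column vectors $\xi_j$, all of whose entries are independent standard complex Gaussians. Put
$$B=\gamma I+\sqrt{\gamma_2/2}\,(Z+Z^*)+\sum_jx_j(\xi_j\xi_j^*-I).$$
Each entry of the series is a sum of independent centred variables with variances $x_j^2$, so it converges almost surely.

Let $A\in H_k$ have eigenvalues $a_l$. Then $\operatorname{tr}\big(A(Z+Z^*)\big)$ is a centred real Gaussian of variance $2\sum a_l^2$. As in (5), $\mathbb E\,e^{it\,\xi_j^*A\xi_j}=\prod_l(1-ita_l)^{-1}$. By independence, the law $M_\omega$ of $B$ has characteristic function $f_\omega$. It is invariant and ergodic by Lemma 3, and $\omega\mapsto M_\omega$ is injective by Lemma 2.

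*Every ergodic measure occurs.* Let $M$ be ergodic. For a bounded continuous function $\psi$ on $H$, put
$$P_n\psi(B)=\int_{U(n)}\psi(u^*Bu)\,du .$$
This is the orthogonal projection of $\psi$ onto the subspace of $U(n)$-invariant vectors in $L^2(M)$. These subspaces decrease with $n$, and by ergodicity their intersection consists of the constants. Hence $P_n\psi\to\int\psi\,dM$ in $L^2(M)$.

Consider the countably many functions $\psi(B)=h(B^{[k]})$, where $k\ge1$ and $h$ runs over a countable uniformly dense subset of $C_c(H_k)$. Convergence in $L^2$ implies almost everywhere convergence along a subsequence. By a diagonal argument, there are therefore a single subsequence of indices $n$ and a matrix $B\in H$ such that $P_n\psi(B)\to\int\psi\,dM$ along this subsequence for all these $\psi$.

For $n\geq k$ we have $P_n\psi(B)=\int\psi\,dM_n$, where $M_n$ is the orbital measure of $B^{[n]}$. So, along the subsequence, the law of each corner under $M_n$ converges to its law under $M$. That is, $M_n\to M$ weakly. By Theorem 1, $M=M_\omega$ for some $\omega$. ∎

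## 5. Two complements

Neither of these is needed above.

**Moments.** The original proof also shows that weak convergence of orbital measures implies convergence of all moments [OV, Remark 4.3]. The coupling gives this too.

Take $k=1$ in Lemma 1. The length and direction of a standard Gaussian vector are independent, and $\mathbb ES_n^2=1$. Hence $X_n=\mathbb E[Y_n\mid V]$. For real $t$ with $|t|\sqrt{\delta(n)}\le\frac12$, Jensen's inequality gives
$$\mathbb E\,e^{tX_n}\le\mathbb E\,e^{tY_n}=\prod_j\big(1-tx_j(n)\big)^{-1}\le e^{t\gamma(n)+t^2\delta(n)} .$$
So under (a), each absolute moment of $X_n$ is bounded in $n$.

Under $M_n$, every form $v^*Bv$ with $v$ a unit vector in $\mathbb C^n$ has the law of $X_n$. By polarization, each matrix entry is a fixed linear combination of such forms. Every polynomial in the entries is therefore uniformly integrable, and its expectation converges to its expectation under $M$.

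**Real and quaternionic matrices.** Let $\theta=\frac12$ in the real case and $\theta=2$ in the quaternionic case. Use the corresponding unitary groups and the pairing $\operatorname{Re}\operatorname{tr}(AB)$. Take Gaussians over the field, normalized by $\mathbb E|G_{jl}|^2=1$.

The coupling in Lemma 1 is unchanged. The variables $|G_{jl}|^2$ now have characteristic function $(1-it/\theta)^{-\theta}$, so (4) holds with $F_\omega$ replaced by
$$F^{(\theta)}_\omega(a)=\exp\big(\theta L_\omega(a/\theta)\big).$$
This function is jointly continuous by (6). It determines its continuous logarithm vanishing at $0$, hence $L_\omega$, hence $\omega$.

In (c)$\Rightarrow$(a), the variance of $Y_n$ becomes $\delta(n)/\theta$, and the inequality becomes
$$1+a^2\delta(n)/\theta^2\le|F^{(\theta)}_{\omega_n}(a)|^{-2/\theta}.$$
In Section 4, the variance $2\sum a_l^2$ becomes $(2/\theta)\sum a_l^2$. The rest is the same, so Theorems 1 and 2 hold over both fields with $F^{(\theta)}_\omega$ in place of $F_\omega$.
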